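# The threshold in the degree versions of the Erdős–Ko–Rado and Hilton–Milner theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the full star maximises the minimum $d$-degree among intersecting families of $k$-subsets of $[n]$ as soon as $n\ge 2k+Cd/\log k$. The best general range known was $n\ge 2k+2d-3$. For large $k$ and $d\le k/4-2$ we obtain the same range in the degree Hilton–Milner theorem. A random construction shows that the order $d/\log k$ is optimal in both results when $d/k$ is bounded away from $1$. It disproves conjectures of Kupavskii and of Huang and Zhang.

## 1. Introduction

Throughout, $1\le d<k$ and $n=2k+s$ with $s\ge1$. Logarithms are natural. For $\mathcal F\subseteq\binom{[n]}k$, let $\deg_{\mathcal F}(S)$ be the number of members containing $S$, and let $\delta_d(\mathcal F)=\min_{|S|=d}\deg_{\mathcal F}(S)$. Put
$$D=\binom{n-d-1}{k-d-1},\qquad H=\binom{n-d-k-1}{k-d-1}.$$
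A *full star* consists of all $k$-sets through one point, and has $\delta_d=D$. An intersecting family is *non-trivial* if its members have no common point. The Hilton–Milner family is non-trivial and has $\delta_d=D-H$. We ask for which $n$ the following statements hold.

**(EKR)** Every intersecting $\mathcal F\subseteq\binom{[n]}k$ has $\delta_d(\mathcal F)\le D$.

**(HM)** Every non-trivial intersecting $\mathcal F\subseteq\binom{[n]}k$ has $\delta_d(\mathcal F)\le D-H$.

### Previous results

Huang and Zhao [7] proved (EKR) for $d=1$ and all $n>2k$. Frankl, Han, Huang and Zhao [3] proved (HM) for $d=1$ and $n=\Omega(k^2)$. The two degree theorems of Kupavskii [10, Section 5], published in [11], give:

- (EKR) for $n\ge 2k+\frac{3d}{1-d/k}$;
- (HM) for $d=1$, $k\ge30$, $n\ge 2k+5$, and for $2\le d\le k/4-2$, $n\ge 2k+14d$.

I know of no later improvement for (HM). Huang and Zhang [6] proved (EKR) for $d\ge2$ and $n\ge 2k+2d-3$. As reported in [9], Gan, Han and Im proved (EKR) for $d=k-1$ when $s\ge\sqrt{2k}+O(1)$, and for $d=k-2$ when $s\ge 7k^{2/3}+O(k^{1/3})$.

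Kupavskii [11] conjectured that both statements hold for all $d$ once $s$ exceeds an absolute constant. Huang and Zhang [6, Conjecture 4.1] conjectured that (EKR) holds for all $n\ge 2k+1$.

### New results

**Theorem 1.** There is an absolute constant $C$ such that (EKR) holds whenever $n\ge 2k+Cd/\log k$. In this range only full stars attain equality.

**Theorem 2.** There are absolute constants $C,k_1$ such that (HM) holds whenever $k\ge k_1$, $d\le k/4-2$ and $n\ge 2k+Cd/\log k$.

**Theorem 3.** If
$$1\le n-2k\le \frac{d(k-d)}{40\,k\log k},$$
then some intersecting $\mathcal F\subseteq\binom{[n]}k$ has $\delta_d(\mathcal F)>D$. Thus both (EKR) and (HM) fail.

We also prove an explicit bound, which improves the range of [6] for all $k>d\ge3$.

**Theorem 4.** If $(n-1)(2k+2d-n)\le 3kd$, then (EKR) holds. In particular, it holds for $d\ge2$ and $n\ge 2k+d-1$. For every $d\ge 1$ and $n\ge 2k+d$, it holds with equality only for full stars.

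Consequently, for $d\le(1-\varepsilon)k$, the least $s_0$ such that (EKR) holds for all $s\ge s_0$ is
$$s_0=\Theta_\varepsilon\Big(1+\frac d{\log k}\Big).$$
The same is true for (HM) when $k$ is large and $d\le k/4-2$.

Both conjectures above are therefore false. For example, (EKR) fails for $(n,k,d)=(2401,1200,600)$. On the other hand, the Huang–Zhang conjecture is true for $d\le(\log k)/C$, and so for each fixed $d$ and large $k$. Kupavskii [11, Problem 1] asked whether (HM) can fail for $d=1$ and $n=2k+1$. By Theorem 2 it cannot when $k$ is large.

We do not determine the order of the threshold when $k-d=o(k)$. For the two values $d=k-1$ and $d=k-2$, the bounds of Gan, Han and Im remain stronger than ours for large $k$.

To prove Theorem 1, we pass to the up-set generated by $\mathcal F$ and start at level $n/2$, where its density is at most that of a star. We then choose the points of a $d$-set one at a time. Each choice preserves the comparison with the star, provided we also move down a small fraction of a level.

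## 2. Tools

We use the Erdős–Ko–Rado theorem [1] with its equality case: for $n>2k$, an intersecting family has at most $\binom{n-1}{k-1}$ members, and only full stars attain this. We also use the following known results.

**The slice.** Let $|V|=N$, $0<r<N$, $p=r/N$ and $q=1-p$. Norms and inner products of functions on $\binom Vr$ refer to the uniform probability measure. Let $\chi_i(A)$ be the indicator of $i\in A$. Let $A^{ij}$ be the image of $A$ under the transposition $(ij)$, and put
$$\tau_{ij}h(A)=h(A^{ij}),\qquad \Lambda=\sum_{\{i,j\}\subseteq V}(1-\tau_{ij}).$$
The function space is an orthogonal sum $\bigoplus_{t\le\min(r,N-r)}E_t$. Here $E_t$ is spanned by the products $(\chi_{a_1}-\chi_{b_1})\cdots(\chi_{a_t}-\chi_{b_t})$ with $2t$ distinct indices, and $\Lambda$ acts on $E_t$ as $t(N+1-t)$; see [2]. In particular,
$$\langle h,\Lambda h\rangle\ge N\operatorname{Var}(h).\tag{1}$$
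The log-Sobolev inequality of Lee and Yau [13, Theorem 5] gives an absolute constant $K\ge1$ such that (see [2, Proposition 6.2])
$$\|e^{-T\Lambda/N}h\|_2\le\|h\|_{3/2}\qquad\text{whenever }T\ge K\log\tfrac1{pq}.\tag{2}$$

**Kruskal–Katona, in Lovász's form** [14, Problem 13.31]. Let $\partial_a\mathcal G$ be the family of $a$-subsets of members of $\mathcal G$. If $\mathcal G$ consists of $\binom xb$ sets of size $b$, where $x\ge b\ge a\ge1$ and $x$ is real, then $|\partial_a\mathcal G|\ge\binom xa$. Hence, for a family $\mathcal G$ of $(a+s)$-sets and $y\ge0$,
$$|\mathcal G|\le\binom{a+s+y}{a+s}\quad\Longrightarrow\quad|\partial_a\mathcal G|\ge|\mathcal G|\prod_{i=1}^s\frac{a+i}{y+i}.\tag{3}$$

**The Kupavskii–Zakharov form of Frankl's theorem** [12]. Let $n>2k$ and $3\le u\le k$. Suppose $\mathcal F\subseteq\binom{[n]}k$ is intersecting and every point is avoided by at least $\binom{n-u-1}{n-k-1}$ members. Then
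$$|\mathcal F|\le\binom{n-1}{k-1}+\binom{n-u-1}{n-k-1}-\binom{n-u-1}{k-1}.\tag{4}$$

**Tail bounds.** A hypergeometric variable $Z$ satisfies $\Pr(Z\le\mathbb EZ/2)\le e^{-\mathbb EZ/8}$ [8, Theorem 2.10]. Next, let $Y_1,\dots,Y_M$ be $\{0,1\}$-valued functions of independent random variables, each variable entering at most $\pi M$ of the functions. By [5], their average $\overline Y$ satisfies
$$\Pr(\overline Y\le\mathbb E\overline Y-\varepsilon)\le e^{-2\varepsilon^2/\pi}.\tag{5}$$

## 3. The construction: proof of Theorem 3

The construction is in the spirit of Talagrand's random monotone functions [16]. Put $j=k-d$. The hypothesis gives $j\ge40\log k$ and $n\le3k$. Let
$$u=\Big\lceil\frac{18k\log k}j\Big\rceil\le\frac{19k\log k}j\le\frac k2.$$
Give the $u$-subsets of $[n]$ independent uniform labels in $[0,1]$. Let $\ell(X)$ be the least label of a $u$-subset of $X$, and set
$$\mathcal F=\Big\{A\in\binom{[n]}k:\ \ell(A)<\ell([n]\setminus A)\Big\}.$$
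If $A,B\in\mathcal F$ were disjoint, we would have both $\ell(A)<\ell(B)$ and $\ell(B)<\ell(A)$. So $\mathcal F$ is intersecting.

Fix a $d$-set $S$ and put $p=j/(n-d)=D/\binom{n-d}{k-d}$. Then $j/(3k)\le p\le1/2$. Call a $u$-set $U$ *good* if $|U\setminus S|\ge9\log k$. For a $k$-set $A\supseteq S$, every $u$-set disjoint from $A$ is good. Let $Y_A$ indicate that some good subset of $A$ has label less than $\ell([n]\setminus A)$. Then $Y_A=1$ implies $A\in\mathcal F$.

For a uniform $u$-subset $U$ of $A$, the variable $|U\setminus S|$ is hypergeometric with mean $uj/k\ge18\log k$. So at most a $k^{-2}$ fraction of these subsets are not good. With $a=\binom ku$ and $b=\binom{k+s}u$, we get
$$\mathbb EY_A\ge\frac{(1-k^{-2})a}{a+b}\ge\frac a{a+b}-k^{-2}.$$
Moreover,
$$\frac ba=\prod_{i=1}^s\frac{k+i}{k-u+i}\le e^{2us/k}\le e^{d/k}\le\frac kj.$$
Since $p\le j/(j+k+1)$ and $j\ge12$, it follows that
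$$\mathbb EY_A\ge\frac j{j+k}-k^{-2}\ge p+\frac j{4k^2}-k^{-2}\ge p+2k^{-2}.$$

The label of $U$ enters $Y_A$ only if $U$ is good and either $U\subseteq A$ or $U\cap A=\emptyset$. For a fixed $U$, the fraction of such sets $A\supseteq S$ is at most
$$p^{9\log k}+(1-p)^u\le2k^{-6}.$$
By (5) with $\varepsilon=k^{-2}$, we have $\Pr(\deg_{\mathcal F}(S)\le D)\le e^{-k^2}$. There are at most $2^{3k}<e^{k^2}$ sets $S$. So $\delta_d(\mathcal F)>D$ with positive probability. Such a family lies in no star, so it is non-trivial. ∎

## 4. The explicit range: proof of Theorem 4

We use eigenvalues, as in [6, 7]. The difference is that we average the degree of a $d$-set chosen disjoint from a member of $\mathcal F$. Write $(x)_i=x(x-1)\cdots(x-i+1)$.

For $x\in\{d,k\}$, define an operator $P_x$ on functions on $\binom{[n]}k$ as follows. Given $A$, choose a uniform $x$-set $S$ disjoint from $A$, then a uniform $k$-set $B\supseteq S$. Put $P_xh(A)=\mathbb Eh(B)$.

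Let $\varphi$ be one of the products spanning $E_i$, viewed as a function on all subsets of $[n]$. Complementation multiplies $\varphi$ by $(-1)^i$. The average of $\varphi$ over the $a$-subsets of a set $X$ is $\varphi(X)(a)_i/(|X|)_i$. Apply these rules along the chain $A,\ [n]\setminus A,\ S,\ [n]\setminus S,\ [n]\setminus B,\ B$. This shows that $P_x$ acts on $E_i$ as the scalar
$$\nu_i(x)=(-1)^i\frac{(x)_i}{(n-x)_i}.$$
We claim that
$$(n-d)\nu_i(d)\le k-d+(n-k)\nu_i(k)\qquad(0\le i\le k).\tag{6}$$

For $i=0,1$ this is an equality. For $i\ge1$ put $G_i(x)=(x)_i/(n-x-1)_{i-1}$, so that $(n-x)\nu_i(x)=(-1)^iG_i(x)$. Since $G_i(d)\le G_i(k)$, inequality (6) is strict for even $i\ge2$.

For odd $i\ge3$, inequality (6) says $d-G_i(d)\le k-G_i(k)$. We have
$$x-G_i(x)=\sum_{t=1}^{i-1}e_t(x),\qquad e_t(x)=G_t(x)-G_{t+1}(x)=(n-2x)\frac{(x)_t}{(n-x-1)_t}.$$
The ratio $e_t(d)/e_t(k)$ is non-increasing in $t$. So the case $i=3$ forces $e_t(d)\le e_t(k)$ for all $t\ge2$, and implies the cases $i>3$, with strictness preserved. Now
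$$x-G_3(x)=\frac{(n-3)x(n-2x)}{(n-x-1)_2}$$
and
$$k(n-2k)(n-d-1)_2-d(n-2d)(n-k-1)_2=(k-d)(n-2)\big[3kd-(n-1)(2k+2d-n)\big].$$
The bracket is non-negative by hypothesis, which proves (6).

The bracket increases with $n$ for $n>2k$. It equals $(d-2)(k-d-1)$ at $n=2k+d-1$, and $d(k-d+1)>0$ at $n=2k+d$. This gives the stated ranges, and shows that (6) is strict for all $i\ge2$ when $n\ge2k+d$.

Let $f$ be the indicator of a non-empty intersecting family $\mathcal F$. Then $\langle f,P_kf\rangle=0$, and $P_df\ge\delta_d(\mathcal F)/\binom{n-d}{k-d}$ pointwise. By (6),
$$\frac{\delta_d(\mathcal F)}{\binom{n-d}{k-d}}\,\|f\|_2^2\le\langle f,P_df\rangle\le\frac{k-d}{n-d}\,\|f\|_2^2.$$
Thus $\delta_d(\mathcal F)\le D$.

If $n\ge2k+d$, equality forces $f\in E_0\oplus E_1$. With $\mu=\mathbb Ef$, we then have $0=\langle f,P_kf\rangle=\mu^2-\frac k{n-k}(\mu-\mu^2)$. So $\mu=k/n$, and $\mathcal F$ is a full star. ∎

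## 5. Passing to a link

Let $|V|=N$ and let $g:2^V\to\{0,1\}$ be increasing. For an integer $r$, let $\mu_g(r)$ be the mean of $g$ on $\binom Vr$. Extend $\mu_g$ to $[0,N]$ by linear interpolation, and define the *slack*
$$\sigma_g(x)=x-N\mu_g(x).$$
The indicator of a star has slack zero at every level. The *link* of $g$ at $S$ is the function $g_S(A)=g(A\cup S)$ on $2^{V\setminus S}$. We write $g_l$ for $g_{\{l\}}$, and $t^+$ for $\max(t,0)$.

Fix an integer $m$ with $1\le m\le N-1$. Let $b_i$ be the fraction of $(m-1)$-sets $B\subseteq V\setminus\{i\}$ with $g(B)=0$ and $g(B\cup\{i\})=1$. Put
$$I=\sum_ib_i=N\big(\mu_g(m)-\mu_g(m-1)\big).$$
Thus $\sigma_g$ has slope $1-I$ on $[m-1,m]$.

Take $r\in\{m-1,m\}$ with $r>0$, and put $p=r/N$ and $q=1-p$. For a uniform $r$-set $A$, let
$$w_{ij}=\Pr\big(i\in A,\ j\notin A,\ g(A)=1,\ g(A^{ij})=0\big).$$
On this slice $\langle g,(1-\tau_{ij})g\rangle=w_{ij}+w_{ji}$. We also have
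$$w_{ij}\le b_i,\qquad\sum_jw_{ij}\le Npq\,b_i.\tag{7}$$
Indeed, if $r=m$, the event implies $i\in A$, $g(A)=1$ and $g(A\setminus\{i\})=0$. This has probability $pb_i$ and leaves $Nq$ choices of $j$. If $r=m-1$, the uniform set $A'=A^{ij}$ satisfies $i\notin A'$, $g(A')=0$ and $g(A'\cup\{i\})=1$. This has probability $qb_i$ and leaves $Np$ choices of $j\in A'$.

Summing (7) over $i$ and using (1) gives
$$v:=\frac{\mu_g(r)(1-\mu_g(r))}{pq}\le\frac{\langle g,\Lambda g\rangle}{Npq}\le I.\tag{8}$$

**Lemma 5.** If $0<y\le x\le N-1$ and $\sigma_g(x)\ge0$, then $\sigma_g(y)\ge\frac yx\,\sigma_g(x)$.

*Proof.* It suffices to treat $x,y\in[m-1,m]$. If $I\ge1$, then $\sigma_g(y)\ge\sigma_g(x)$. If $I<1$, then $\sigma_g(m)\ge0$, that is, $\mu_g(m)\le m/N$. Then (8) with $r=m$ gives $I\ge N\mu_g(m)/m=1-\sigma_g(m)/m$. So on $[m-1,m]$ we have $\sigma_g(t)=\alpha+(1-I)t$ with $\alpha\ge0$, and $\sigma_g(t)/t$ is non-increasing. ∎

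The next proposition is the main step. It is related to the robust Kruskal–Katona theorem of O'Donnell and Wimmer [15]. Its essential feature is that both error terms vanish for a star, which allows an exact conclusion. Step 1 of the proof adapts Friedgut's junta argument [4], in the slice form due to Wimmer and Filmus (see [2]).

**Proposition 6.** Let $N$ exceed a suitable absolute constant. Suppose $N/(2\log N)\le m\le N/2+1$ and $I\le\log N$. Put $\eta=90K\log(N/m)/\log N$. Then there is a non-empty $R\subseteq V$ such that, for both $r=m-1$ and $r=m$,
$$\frac1{|R|}\sum_{l\in R}\sigma_{g_l}(r-1)\ \ge\ \sigma_g(r)-\frac5m|\sigma_g(r)|-4\eta(I-1)^+.$$

*Proof.* Let $J$ consist of $\lceil\sqrt N\rceil$ points with the largest values of $b_i$, and let $R=V\setminus J$. Then $b_l\le(\log N)/\sqrt N$ for $l\in R$. Fix $r$ and work on $\binom Vr$. For large $N$,
$$Npq\ge m/3,\qquad|J|<\min(r,N-r),\qquad\frac1{\log N}\le\eta=O\Big(\frac{\log\log N}{\log N}\Big).$$

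Write $\Lambda=\Lambda_J+\Lambda_\times+\Lambda_R$, according to whether a transposition lies inside $J$, joins $J$ to $R$, or lies inside $R$. All three operators are positive semidefinite. They commute with the orthogonal projection $\Pi$ that averages over the permutations of $R$. The range of $\Pi$ consists of the functions of $A\cap J$. Put
$$\bar g=\Pi g,\qquad h=g-\bar g,\qquad\bar v=\frac{\operatorname{Var}\bar g}{pq},\qquad\Delta=I-v\ge0.$$

**Step 1: $\bar v\ge v-2\eta\Delta$.**

Let $T=3K\log(N/m)$, which is at least $K\log\frac1{pq}$. Put $Q=e^{-T\Lambda/N}$ and $\mathcal E=\langle h,\Lambda h\rangle/N$. The operator $Q$ commutes with all transpositions.

For distinct $l,l'\in R$, the function $\psi=h-\tau_{ll'}h=g-\tau_{ll'}g$ takes values in $\{0,\pm1\}$. By (7),
$$\|\psi\|_2^2=2(w_{ll'}+w_{l'l})\le\beta:=4(\log N)/\sqrt N.$$
So (2) gives $\|Q\psi\|_2^2\le\|\psi\|_{3/2}^2\le\beta^{1/3}\|\psi\|_2^2$.

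Since $\Pi Qh=0$, we may apply (1) to $Qh$ on each slice of $R$ obtained by fixing $A\cap J$. This gives
$$|R|\,\|Qh\|_2^2\le\langle Qh,\Lambda_RQh\rangle=\frac12\sum_{\{l,l'\}\subseteq R}\|Q(h-\tau_{ll'}h)\|_2^2\le\beta^{1/3}\langle h,\Lambda_Rh\rangle\le\beta^{1/3}N\mathcal E.$$
Hence $\|Qh\|_2^2\le N^{-1/7}\mathcal E$ for large $N$.

Every $\lambda\ge0$ satisfies $1\le\frac{28T}{\log N}\lambda+N^{1/14}e^{-2T\lambda}$. Applying this to the eigenvalues of $\Lambda/N$, we get
$$\|h\|_2^2\le\Big(\frac{28T}{\log N}+N^{-1/14}\Big)\mathcal E\le\eta\mathcal E.$$
Now (8) and (1) give
$$pqI\ge\frac{\langle\bar g,\Lambda\bar g\rangle}N+\mathcal E\ge\operatorname{Var}\bar g+\frac{\|h\|_2^2}\eta=\operatorname{Var}g+\Big(\frac1\eta-1\Big)\|h\|_2^2.$$
Thus $v-\bar v=\|h\|_2^2/(pq)\le2\eta\Delta$.

**Step 2: the sum $W=\sum_{l\in R,\,i\in J}w_{li}$ is at most $4|J|\Delta$.**

Let $I_R=\sum_{l\in R}b_l$. By (7), $W\le|J|I_R$. Since $\Lambda_R\bar g=0$, (1) and (7) give
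$$Npq\,\bar v\le\langle\bar g,(\Lambda_J+\Lambda_\times)\bar g\rangle\le\langle g,(\Lambda_J+\Lambda_\times)g\rangle\le Npq(I-I_R)+W.$$
As $|J|\le Npq/2$, we obtain $\bar v\le I-I_R/2$. By Step 1, $I_R\le2(1+2\eta)\Delta\le4\Delta$, as required.

**Step 3: the spectrum of $\Lambda_\times$ on the range of $\Pi$.**

The monomials $\chi_Y=\prod_{i\in Y}\chi_i$ with $Y\subseteq J$ form a basis of this range. Let $|Y|=t$. Using $\sum_{l\in R}\chi_l=r-\sum_{j\in J}\chi_j$, we find
$$\Lambda_\times\chi_Y=t|R|\chi_Y+\sum_{i\in Y}\ \sum_{j\in J\setminus(Y\setminus\{i\})}\chi_{(Y\setminus\{i\})\cup\{j\}}-(r-t+1)\sum_{i\in Y}\chi_{Y\setminus\{i\}}.$$
So the matrix of $\Lambda_\times$ is block triangular by degree. Its diagonal block in degree $t\ge1$ is $t|R|\,\mathrm{Id}+M^{\mathsf T}M$, where $M$ is the inclusion matrix of $(t-1)$-subsets against $t$-subsets of $J$. Hence, apart from the simple eigenvalue $0$ of the constants, all eigenvalues are at least $|R|$.

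The function $X(A)=|A\cap J|-p|J|$ is an eigenfunction with eigenvalue $N=|R|+|J|$. Its squared norm is $pq|J||R|/(N-1)$. Therefore
$$\langle g,\Lambda_\times g\rangle\ge\langle\bar g,\Lambda_\times\bar g\rangle\ge|R|\operatorname{Var}\bar g+|J|\frac{\langle g,X\rangle^2}{\|X\|_2^2}.\tag{9}$$

**Step 4: conclusion.**

We have
$$N\langle g,X\rangle=\sum_{i\in J,\,l\in R}\langle g,\chi_i-\chi_l\rangle=\sum_{i\in J,\,l\in R}(w_{il}-w_{li})=\langle g,\Lambda_\times g\rangle-2W.$$
Define $z$ by $\langle g,X\rangle=z\,pq|R|/(N-1)$. Substitute into (9), divide by $pq|R|$, and use Steps 1 and 2:
$$\frac{Nz-z^2}{N-1}\ge\bar v-\frac{2W}{pq|R|}\ge v-3\eta\Delta.$$
Here we used $8|J|/(pq|R|)=O(\log N/\sqrt N)\le\eta$. Rearranging,
$$\frac{(1-z)(N-1-z)}{N-1}\le(1+3\eta)(1-v)+3\eta(I-1).$$
The function $t(1-t)$ is $1$-Lipschitz on $[0,1]$, so $|1-v|\le|\sigma_g(r)|/(Npq)\le3|\sigma_g(r)|/m$. If $z<1$, then $N-1-z>N-2$. So for large $N$,
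$$(1-z)^+\le\frac4m|\sigma_g(r)|+4\eta(I-1)^+.\tag{10}$$

Finally, $|A\cap R|=p|R|-X(A)$, and hence
$$\frac1{|R|}\sum_{l\in R}\mu_{g_l}(r-1)=\frac{\mathbb E\big[g(A)\,|A\cap R|\big]}{p|R|}=\mu_g(r)-\frac{zq}{N-1}.$$
In terms of slack, this reads
$$\frac1{|R|}\sum_{l\in R}\sigma_{g_l}(r-1)=\Big(1-\frac1N\Big)\sigma_g(r)-q(1-z).$$
Together with (10), this proves the proposition. ∎

The loss $4\eta(I-1)^+$ is recovered by moving down a distance of order $\eta$, because $\sigma_g$ has slope $1-I$. Put $K_1=500K$.

**Lemma 7.** Let $N$ exceed a suitable absolute constant. Suppose $N/\log N\le x\le N/2$ and $\sigma_g(x)\ge0$. Put $\varepsilon=K_1\log(N/x)/\log N$. Then some $l\in V$ satisfies
$$\sigma_{g_l}(x-1-2\varepsilon)\ge(1-8/x)\,\sigma_g(x).$$

*Proof.* For large $N$ we have $2\varepsilon\le1$. So $[x-2\varepsilon,x]$ contains an interval $[y,y+\varepsilon]$ that lies in $[m-1,m]$ for some integer $m$, and $|m-x|\le1$. Define $I$ using this $m$.

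By Lemma 5, $\sigma_g\ge(1-1/x)\sigma_g(x)$ on $[x-2\varepsilon,x]$. Also $\sigma_g(y)=\sigma_g(y+\varepsilon)+\varepsilon(I-1)$. Hence
$$\sigma_g(y)\ge(1-1/x)\sigma_g(x)+\varepsilon(I-1)^+.\tag{11}$$
We claim that some $l$ satisfies
$$\sigma_{g_l}(y-1)\ge(1-5/m)(1-1/x)\,\sigma_g(x).\tag{12}$$

Suppose first that $I>\log N$. Then $\varepsilon(I-1)\ge1$. The average of $\mu_{g_l}(y-1)$ over all $l\in V$ is $\mu_g(y)$. So the average of $\sigma_{g_l}(y-1)$ is $\sigma_g(y)-1+\mu_g(y)$, and (12) follows from (11).

Now suppose that $I\le\log N$. Write $y$ as a convex combination of $m-1$ and $m$, with weights $\theta_{m-1}$ and $\theta_m$. Then
$$\sum_{r\in\{m-1,m\}}\theta_r|\sigma_g(r)|\le\sigma_g(y)+(I-1)^+.$$
For $I\ge1$ this holds because $|\sigma_g(r)-\sigma_g(y)|\le I-1$. For $I<1$ it holds because $\sigma_g(m)\ge\sigma_g(y)\ge0$, and $\sigma_g(m-1)\ge0$ by Lemma 5. Taking the same convex combination in Proposition 6 gives
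$$\frac1{|R|}\sum_{l\in R}\sigma_{g_l}(y-1)\ge\Big(1-\frac5m\Big)\sigma_g(y)-\Big(\frac5m+4\eta\Big)(I-1)^+.$$
For large $N$ we have $(1-5/m)\varepsilon\ge5/m+4\eta$. So (11) again gives (12).

Finally, apply Lemma 5 to $g_l$ to pass from $y-1$ to $x-1-2\varepsilon$. This multiplies the bound by at least $1-\varepsilon/(y-1)\ge1-1/x$. Since $5/m\le6/x$, the lemma follows. ∎

## 6. Proof of Theorem 1

Let $k'=\lceil n/2\rceil-1\ge k$. For an intersecting $\mathcal F\subseteq\binom{[n]}k$, let $\mathcal F'$ be the family of $k'$-sets that contain a member of $\mathcal F$. This family is intersecting and $n>2k'$, so
$$|\mathcal F'|=(1-\xi)\binom{n-1}{k'-1}\qquad\text{for some }\xi\ge0.$$
Put $C_0=48K_1$.

**Proposition 8.** There is an absolute constant $k_0$ such that, if $k\ge k_0$ and $C_0d/\log k\le s\le4k$, then $\delta_d(\mathcal F)\le(1-k^{-10}\xi)D$.

*Proof.* Let $f(A)=1$ if $A$ contains a member of $\mathcal F$, and $f(A)=0$ otherwise. Since $f(A)+f([n]\setminus A)\le1$, we have $\sigma_f(n/2)\ge0$ for either parity of $n$. Also $\sigma_f(k')=k'\xi$, and $\sigma_f$ is affine on $[k',n/2]$. So $x_0=n/2-1/4$ satisfies
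$$\sigma_f(x_0)\ge k'\xi/4,\qquad x_0\ge k+s/4.$$

We apply Lemma 7 $d$ times, starting with $f$ at level $x_0$ and passing to a link each time. After $t$ applications the ground set has size $N_t=n-t\in(k,6k]$ and the level is $x_t$, where
$$x_{t+1}=x_t-1-2\varepsilon_t,\qquad\varepsilon_t=K_1\frac{\log(N_t/x_t)}{\log N_t}.$$
We check by induction that $x_t\ge k-t+s/8$ for $t\le d$, and that each application is permitted. Suppose the bound holds for all indices up to some $t<d$.

Clearly $x_t\le N_t/2$. If $d\le k/2$, then $x_t\ge k/2$. Otherwise $x_t\ge s/8\ge C_0k/(16\log k)$. In both cases, for large $k$,
$$x_t\ge6k/\log k\ge N_t/\log N_t.$$
So Lemma 7 applies, and the slack stays non-negative.

Next, $\sum_{i<d}\log\frac k{k-i}\le\frac dk\log\frac{k^k}{k!}\le d$, because the terms increase with $i$. Therefore
$$\sum_{i\le t}2\varepsilon_i\le\frac{2K_1}{\log k}\sum_{i<d}\log\frac{6k}{k-i}\le\frac{6K_1d}{\log k}\le\frac s8.$$
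This gives $x_{t+1}\ge k-(t+1)+s/8$ and completes the induction.

We obtain a $d$-set $S$ with
$$\sigma_{f_S}(x_d)\ge\Big(1-\frac{8\log k}k\Big)^k\frac{k'\xi}4\ge k^{-10}k'\xi.$$
Since $k-d\le x_d\le k'$, Lemma 5 gives
$$1-\frac{\deg_{\mathcal F}(S)}D=\frac{\sigma_{f_S}(k-d)}{k-d}\ge\frac{\sigma_{f_S}(x_d)}{x_d}\ge k^{-10}\xi.\qquad∎$$

*Proof of Theorem 1.* Take $C=\max(C_0,\log k_0)$. If $s\ge d$, apply Theorem 4. If $s<d$, then $\log k>C$, so Proposition 8 applies and gives $\delta_d(\mathcal F)\le D$.

In the latter case, equality forces $\xi=0$. Then $\mathcal F'$ is a full star, and every member of $\mathcal F$ contains its centre. Suppose some $k$-set through the centre is missing from $\mathcal F$. Any of its $d$-subsets avoiding the centre then has degree less than $D$. So equality holds only for a full star. ∎

## 7. Proof of Theorem 2

Let $k$ be large, $d\le k/4-2$ and $s\ge C_0d/\log k$. If $s>4k$, then $s>14d$, and Kupavskii's theorem quoted in Section 1 applies. So assume $s\le4k$. Put
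$$j=k-d-1\ge\frac{3k}4,\qquad w=\lceil\sqrt k\rceil,\qquad\theta=\frac{j+s}{j+s+k}\le\frac56.$$
Then $D=\binom{j+s+k}j$ and $H=\binom{j+s}j\le\theta^jD$.

Suppose, for a contradiction, that $\mathcal F$ is non-trivial and intersecting with $\delta_d(\mathcal F)\ge D-H+1$.

### The family is close to a star

Proposition 8 gives $\xi\le k^{10}(5/6)^j$. Since $n\in\{2k'+1,2k'+2\}$, we have
$$\binom{n-w-1}{k'-1}-\binom{n-w-1}{n-k'-1}\ge\frac1{k'}\binom{n-w-1}{k'-1}\ge\frac{3^{-w}}{k'}\binom{n-1}{k'-1}>\xi\binom{n-1}{k'-1}.$$
Apply (4) to $\mathcal F'$ with $u=w$. It shows that some point, say $n$, is avoided by fewer than $\binom{n-1-w}{n-1-k'}$ members of $\mathcal F'$. Define
$$\mathcal B=\{B\in\mathcal F:n\notin B\},\qquad\mathcal C=\{[n-1]\setminus B:B\in\mathcal B\},\qquad\mathcal M=\partial_{k-1}\mathcal C.$$
Let $\gamma=|\mathcal B|=|\mathcal C|\ge1$. The members of $\mathcal C$ have size $k+s-1$. The complement in $[n-1]$ of each set in $\partial_{n-1-k'}\mathcal C$ belongs to $\mathcal F'$. So Kruskal–Katona gives
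$$\gamma\le\binom{n-1-w}{k+s-1}.\tag{13}$$

### Degrees and shadows

For a $d$-set $S\subseteq[n-1]$, let $b(S)$, $c(S)$ and $m(S)$ be its degrees in $\mathcal B$, $\mathcal C$ and $\mathcal M$. If $M\in\mathcal M$, then $M\cup\{n\}$ is disjoint from a member of $\mathcal B$, so it is not in $\mathcal F$. Hence $\deg_{\mathcal F}(S)\le D-m(S)+b(S)$, and
$$b(S)\ge m(S)-H+1.\tag{14}$$
The link of $\mathcal C$ at $S$ consists of $c(S)$ sets of size $j+s$, and its $j$-shadow has size $m(S)$. Put
$$\lambda=\frac{\binom kd}{\binom{k+s-1}d}=\frac{k+s}{k-d}\prod_{i=1}^s\frac{j+i}{k+i}\le1.$$
Double counting gives
$$\sum_Sb(S)=\lambda\sum_Sc(S).\tag{15}$$

Since $d\le s\log k$ and $k$ is large,
$$\prod_{i=1}^s\frac{k+i}{k-w+i}\ge1+\frac{sw}{5k}\ge1+\frac{3(s+d)}k\ge\Big(1+\frac1k\Big)\frac{k+s}{k-d}.$$
We use this in (3) with $y=k-w$. For $a=k-1$, together with (13), it gives $|\mathcal M|\ge(1+\frac1k)\frac k{k-d}\gamma$. Equivalently,
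$$\sum_Sm(S)\ge\Big(1+\frac1k\Big)\sum_Sb(S).\tag{16}$$
For $a=j$, with $\Gamma=\binom{j+s+k-w}{j+s}$, it gives
$$c(S)\le\Gamma\quad\Longrightarrow\quad m(S)\ge\Big(1+\frac1k\Big)\lambda\,c(S).\tag{17}$$

### Case 1: $\gamma>\Gamma$

We have
$$\lambda\Gamma\ge12^{-w}\lambda\binom{j+s+k}{j+s}=12^{-w}\,\frac{k+s}{j+1}\,D\ge12^{-w}D.$$
Also $\binom{k+s-1}d/\binom{n-1}d\ge\theta^d$. Since $j-d\ge k/2$, the average of $b(S)$ is
$$\lambda\gamma\,\frac{\binom{k+s-1}d}{\binom{n-1}d}\ge12^{-w}\theta^dD\ge12^{-w}\theta^{d-j}H\ge kH.$$
By (16), the average of $m(S)-b(S)$ is at least $H$. This contradicts (14).

### Case 2: $\gamma\le\Gamma$

We claim that $b(S)\ge\lambda c(S)$ for every $S$, with strict inequality when $c(S)\ge2$.

This is trivial if $c(S)=0$. If $c(S)=1$, then $m(S)=H$, and (14) gives $b(S)\ge1\ge\lambda$.

Let $c(S)\ge2$. If $m(S)\ge(k+1)H$, then (14) and (17) give
$$b(S)>m(S)-H\ge\frac k{k+1}\,m(S)\ge\lambda c(S).$$
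Otherwise,
$$m(S)<(k+1)H\le(8/7)^wH\le H\prod_{i=1}^w\frac{j+s+i}{s+i}=\binom{j+s+w}j.$$
By Kruskal–Katona, $c(S)\le\binom{j+s+w}{j+s}$. Then (3) with $y=w$ gives $m(S)\ge\frac{j+1}{w+1}c(S)\ge8c(S)$. The link contains two distinct $(j+s)$-sets, so
$$m(S)\ge H+\binom{j+s-1}{j-1}=\Big(1+\frac j{j+s}\Big)H\ge\frac87H.$$
Hence $b(S)>m(S)-H\ge m(S)/8\ge\lambda c(S)$. This proves the claim.

By (15), we must have $b(S)=\lambda c(S)$ for every $S$. So $c(S)\le1$ for every $S$. Some $S$ has $c(S)=1$, which forces $\lambda=1$, and hence $s=1$.

Thus $\mathcal C$ consists of $k$-subsets of $[2k]$, any two of which share fewer than $d$ points. Three such sets would cover more than $3k-3d>2k$ points, so $\gamma\le2$.

Take $B\in\mathcal B$. Every $d$-subset $S$ of $[2k]\setminus B$ has $b(S)=c(S)=1$, so it lies in a member of $\mathcal B$ other than $B$. There is at most one such member, so it equals $[2k]\setminus B$. This member is disjoint from $B$, contradicting that $\mathcal F$ is intersecting. ∎

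## References

1. P. Erdős, C. Ko, R. Rado, Intersection theorems for systems of finite sets, *Quart. J. Math.* 12 (1961), 313–320.
2. Y. Filmus, An orthogonal basis for functions over a slice of the Boolean hypercube, *Electron. J. Combin.* 23 (2016); arXiv:1406.0142.
3. P. Frankl, J. Han, H. Huang, Y. Zhao, A degree version of the Hilton–Milner theorem, *J. Combin. Theory Ser. A* 155 (2018), 493–502.
4. E. Friedgut, Boolean functions with low average sensitivity depend on few coordinates, *Combinatorica* 18 (1998), 27–35.
5. D. Gavinsky, S. Lovett, M. Saks, S. Srinivasan, A tail bound for read-$k$ families of functions, *Random Structures Algorithms* 47 (2015); arXiv:1205.1478.
6. H. Huang, Y. Zhang, On a $d$-degree Erdős–Ko–Rado theorem, arXiv:2407.14091.
7. H. Huang, Y. Zhao, Degree versions of the Erdős–Ko–Rado theorem and Erdős hypergraph matching conjecture, *J. Combin. Theory Ser. A* 150 (2017); arXiv:1605.07535.
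8. S. Janson, T. Łuczak, A. Ruciński, *Random Graphs*, Wiley, 2000.
9. Z. Jia, Q. Xiang, J. Xiao, A $d$-degree Erdős–Ko–Rado theorem for cross-intersecting families in finite vector spaces, arXiv:2611.35988.
10. A. Kupavskii, Structure and properties of large intersecting families, arXiv:1710.02440.
11. A. Kupavskii, Degree versions of theorems on intersecting families via stability, *J. Combin. Theory Ser. A* 168 (2019); arXiv:1810.00915.
12. A. Kupavskii, D. Zakharov, Regular bipartite graphs and intersecting families, *J. Combin. Theory Ser. A* 155 (2018); arXiv:1611.03129.
13. T.-Y. Lee, H.-T. Yau, Logarithmic Sobolev inequality for some models of random walks, *Ann. Probab.* 26 (1998), 1855–1873.
14. L. Lovász, *Combinatorial Problems and Exercises*, North-Holland, 1979.
15. R. O'Donnell, K. Wimmer, KKL, Kruskal–Katona, and monotone nets, *SIAM J. Comput.* 42 (2013), 2375–2399.
16. M. Talagrand, How much are increasing sets positively correlated?, *Combinatorica* 16 (1996), 243–258.
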